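\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm in}}
\newcommand{\oo}{{\rm out}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Periapsis precession of general bound orbits in Kerr and Kerr-de Sitter black hole spacetimes: a positive convergent series and the smallest possible advance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact representation is derived for the periapsis advance of every bound timelike geodesic around a Kerr or Kerr-de Sitter black hole, with no restriction on spin, eccentricity or inclination. It is a dispersion integral in the mass $M$ whose densities are positive. It follows that the advance is always prograde, that no coefficient of its expansion in $M$ is negative, and that this expansion converges for every bound orbit, with radius of convergence set by the separatrix. All coefficients are given as derivatives of two Gauss hypergeometric functions, so the sextic radial polynomial need not be solved. Each truncation gives explicit lower and upper bounds. The same contour gives convergent series of elliptic integrals for the frame dragging and the orbital period. We also prove that a cosmological constant $\Lambda>0$ forces every bound orbit to precess by more than $\frac{4\pi}{3}(3\Lambda M^2)^{1/4}$ per radial period. For small $\epsilon=(\Lambda M^2/2)^{1/4}$ the sharp lower limit is $8\pi\epsilon-12\pi(a/M)\epsilon^{3/2}+O(\epsilon^2)$, where $a$ is the Kerr parameter.
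\end{abstract}

\section{Introduction}

\subsection{Motivation}

The periapsis advance is the oldest test of general relativity, and stars close to Sgr A$^*$ extend it to the field of a rotating black hole. With this application in view, Kraniotis \cite{K07} obtained closed formulae for two families of eccentric orbits. For polar Kerr orbits he expressed the periapsis advance, the frame dragging and the period through the functions of Jacobi, Gauss and Appell. For equatorial Kerr-de Sitter orbits he used Lauricella's function $F_D$.

The restriction to special families has since been removed. The frequencies of general bound Kerr orbits are known \cite{Schmidt,FH}. Hackmann, L\"ammerzahl, Kagramanova and Kunz \cite{HLKK} solved the Kerr-de Sitter geodesic equations with Kleinian sigma functions, and further Lauricella formulae, including electric charge, appear in \cite{K21}. For $\Lambda>0$ the radial integrals in these solutions are periods on a curve of genus two. They require the roots of a sextic, and they display neither the sign nor the size of the precession.

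A second line of work expands the advance in series. The weak-field expansion was developed in \cite{DS,KP}, and Gonzo and Shi \cite{GS} computed its leading orders for inclined Kerr orbits. Bini and Di Russo \cite{BD} recently resummed the corresponding scattering series in spherical symmetry. Because convergence in strong fields was not guaranteed, Walters \cite{Walters} and Katsumata et al.\ \cite{Kat} constructed other series, for Schwarzschild and equatorial Kerr orbits, in a parameter built from the turning points. The cosmological contribution is usually quoted at first order, as $\pi\Lambda d^3\sqrt{1-e^2}/M$ for semi-major axis $d$ and eccentricity $e$ \cite{KHM}.

The purpose of the present work is to control the advance on the whole set of bound orbits. We obtain three results, which to our knowledge are new.
\begin{enumerate}
\item[(a)] An exact dispersion formula with positive densities, Eq.~(\ref{main}).
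\item[(b)] A series in the mass with non-negative coefficients, given in closed form by Eq.~(\ref{coef}). It converges for every bound orbit and has the error bound (\ref{error}).
\item[(c)] A strictly positive minimum of the advance when $\Lambda>0$, Eqs.~(\ref{floor}) and (\ref{sharp}). In particular, the first-order formula of \cite{KHM} is a lower bound at every field strength.
\end{enumerate}

Several ingredients are borrowed. Complex integration of the radial motion goes back to Sommerfeld and is used in \cite{DS,KP}. The relation between the radial and polar potentials under $r\to ia\cos\theta$ is inherent in Carter's separation \cite{Carter}. The curves on which a rational function with real critical points is real were studied by Eremenko and Gabrielov \cite{EG}. Positive dispersion representations are a familiar tool for amplitudes \cite{Raman}.

The paper is arranged as follows. Section 2 derives the dispersion formula. Section 3 treats the series and extends it to the frame dragging and the period. Section 4 determines the smallest advance. Three appendices contain the analysis of the roots and two estimates.

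We set $G=c=1$ and $\lambda=\Lambda/3$. In Boyer-Lindquist coordinates the metric is
\begin{equation}
ds^2=\frac{\Delta_r}{\Xi^2\rho^2}(dt-a\sin^2\theta\,d\phi)^2-\frac{\rho^2}{\Delta_r}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\bigl(a\,dt-(r^2+a^2)d\phi\bigr)^2 ,
\end{equation}
where
\begin{gather*}
\Delta_r=(1-\lambda r^2)(r^2+a^2)-2Mr,\qquad \Delta_\theta=1+\lambda a^2\cos^2\theta,\\
\Xi=1+\lambda a^2,\qquad \rho^2=r^2+a^2\cos^2\theta .
\end{gather*}
We assume $M>0$, $a\ge0$, $\Lambda\ge0$, and that the spacetime is a black hole, possibly extremal. For $\Lambda>0$ this means that $\Delta_r$ has real zeros $r_n<0\le r_-\le r_+<r_c$. For $\Lambda=0$ it means $a\le M$, and we put $r_c=\infty$.

We absorb a factor $\Xi$ into the energy $E$ and the angular momentum $L$ of \cite{K07}. With Carter's constant $Q$ we define
\[
j=L-aE,\qquad K=Q+j^2,\qquad P(r)=Er^2-aj .
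\]
In Mino time $\tau$, defined by $ds=\rho^2d\tau$ \cite{Mino}, the geodesic equations are \cite{K07,HLKK}
\begin{align}
\Bigl(\frac{dr}{d\tau}\Bigr)^2&=R:=P^2-\Delta_r(r^2+K),\nonumber\\
\Bigl(\frac{d\theta}{d\tau}\Bigr)^2&=\Theta:=\Delta_\theta(K-a^2\cos^2\theta)-\frac{(aE\sin^2\theta-L)^2}{\sin^2\theta},\nonumber\\
\frac1\Xi\frac{d\phi}{d\tau}&=\frac{aP}{\Delta_r}-\frac{aE\sin^2\theta-L}{\Delta_\theta\sin^2\theta},\nonumber\\
\frac1\Xi\frac{dt}{d\tau}&=\frac{(r^2+a^2)P}{\Delta_r}-\frac{a(aE\sin^2\theta-L)}{\Delta_\theta}.\label{geo}
\end{align}

A \emph{bound orbit} oscillates between simple zeros $r_P<r_A$ of $R$ in $(r_+,r_c)$. We include stable spherical orbits, for which $r_P=r_A$ and $R''(r_P)<0$. Let $T_r$ and $T_\theta$ be the Mino periods of the radial and polar motions, understood as small-oscillation periods when the amplitude vanishes. The \emph{periapsis advance} is
\begin{equation}
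\psi:=2\pi\Bigl(\frac{T_r}{T_\theta}-1\Bigr).
\end{equation}
This is the mean advance of the periapsis relative to the node in one radial period. For $a=0$ it is the usual advance in the orbital plane. For polar Kerr orbits it is the long-time average of the latitude advance of \cite{K07}.

\section{Exact dispersion formula for the periapsis advance of general bound orbits}

\subsection{The radial potential as a function of the mass}

In this subsection we construct the contour on which the radial integrals will be evaluated. With $\mu:=2M$ the radial polynomial is
\begin{equation}
R=\mu\,r(r^2+K)-S(r),\qquad S(r):=-\lambda r^6+s_2r^4+s_1r^2+s_0,
\end{equation}
where
\begin{equation}
s_2=1-E^2-\lambda(a^2+K),\quad s_1=(1-\lambda a^2)K+a^2+2aEj,\quad s_0=a^2Q .\label{si}
\end{equation}
The even polynomial $S$ does not contain the mass, and it governs the polar motion. Indeed, substitution in (\ref{geo}) gives
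\begin{equation}
a^2\sin^2\theta\;\Theta=\Sigma(a^2\cos^2\theta),\qquad \Sigma(Y):=S(i\sqrt Y)=\lambda Y^3+s_2Y^2-s_1Y+s_0 .\label{Sigma}
\end{equation}

Appendix \ref{roots} proves the following facts for every bound orbit.
\begin{enumerate}
\item[(i)] $K,s_1,s_2>0$, $s_0\ge0$ and $\Sigma(K)<0$.
\item[(ii)] All zeros of $R$ are real. Four of them satisfy $0\le r_1\le r_+\le r_2<r_P\le r_A$, with $r_1=0$ exactly when $s_0=0$. For $\Lambda>0$ there are two more, $r_3\in(r_A,r_c]$ and a negative one.
\item[(iii)] $\Sigma$ has two non-negative zeros $Y_1<K<Y_2$, with $Y_1\le a^2$. For $\Lambda>0$ it has a third zero $-U<0$. On the orbit $a^2\cos^2\theta\le Y_1$.
\end{enumerate}
Consequently
\begin{equation}
T_\theta=4\int_0^{\sqrt{Y_1}}\frac{dy}{\sqrt{\Sigma(y^2)}},\label{Tth}
\end{equation}
which is to be read as $2\pi/\sqrt{s_1}$ when $s_0=0$.

We now introduce the odd rational function
\begin{equation}
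m(r):=\frac{S(r)}{r(r^2+K)},\qquad\text{so that}\qquad R=r(r^2+K)\bigl(\mu-m(r)\bigr).
\end{equation}
The numerator of $m'$ is a polynomial of degree four in $r^2$. The degree drops by one if $s_0=0$, and by one if $\Lambda=0$. By (ii), the equation $m=\mu$ has five positive roots counted with multiplicity, a number which drops in the same way. Rolle's theorem therefore accounts for every zero of $m'$. Hence \emph{all finite critical points of $m$ are real and simple}.

On $r>0$ the local maxima of $m$ lie at $\varrho_\ii\in(r_2,r_P)$ and, for $\Lambda>0$, at $\varrho_\oo\in(r_A,r_3)$. We put
\begin{equation}
\mu_\ii:=m(\varrho_\ii),\qquad\mu_\oo:=m(\varrho_\oo),\qquad\mu_*:=\min(\mu_\ii,\mu_\oo)>\mu .
\end{equation}
For $\Lambda=0$ we set $\varrho_\oo=\mu_\oo=\infty$ and omit all integrals labelled ``out''. If the mass is raised with the other constants fixed, a turning point reaches the top of a barrier when $2M=\mu_*$. Thus $\mu_*$ marks the separatrix.

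The local minima of $m$ on $r>0$ have values at most $\mu$. By Descartes' rule $S$ has at most one positive zero, and only for $\Lambda>0$. That zero lies beyond $r_3$, because $S(r_3)>0$. Hence $m>0$ on $(0,\varrho_\oo)$, and the critical values of $m$ on $r<0$ are negative.

Consider the equation $m(r)=\xi$ as $\xi$ increases from $\mu$. Initially all its roots are real. For $\xi>\mu$, multiple roots occur only at $\varrho_\ii$ and $\varrho_\oo$. At each of these points a conjugate pair leaves the real axis vertically and remains simple thereafter. We call the upper members $z_\ii(\xi)$, $\xi>\mu_\ii$, and $z_\oo(\xi)$, $\xi>\mu_\oo$. They cannot reach the imaginary axis, where $m$ is imaginary. They therefore trace disjoint simple arcs $\gamma_\ii$ and $\gamma_\oo$ in the open first quadrant, which we orient by increasing $\xi$.

As $\xi\to\infty$ the roots approach the poles of $m$. One root in the upper half-plane tends to $i\sqrt K$. For $\Lambda>0$ another tends to infinity with argument $\pi/3$. If $\gamma_\oo$ ended at $i\sqrt K$, it would separate $\varrho_\ii$ from infinity within the quadrant. So $\gamma_\ii$ ends at $i\sqrt K$, and $\gamma_\oo$ runs to infinity.

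Let $\Omega$ be the region bounded by $[\varrho_\ii,\varrho_\oo]$, $\gamma_\oo$, the half-line $i[\sqrt K,\infty)$ and $\gamma_\ii$. The non-real solutions of $m=\xi\ge\mu$ lie on the two arcs and their conjugates. Since $m$ is odd, the non-real solutions of $m=\xi\le-\mu$ lie in the left half-plane. It follows that the principal branches of $\sqrt{\mu-m}$ and $\sqrt{\mu+m}$ are holomorphic and non-zero in $\Omega$.

\subsection{Calculation of the radial integrals}

The relevant integrals have the form
\begin{equation}
T[f]:=2\int_{r_P}^{r_A}\frac{f(r)\,dr}{\sqrt R},\qquad T_r=T[1].
\end{equation}
Here $f$ is a real rational function, bounded at infinity, such that $f(r)$ and $f(-r)$ have no poles in the closure of $\Omega$. We take $r_P<r_A$. Spherical orbits follow by letting $\mu$ decrease to the bottom of the well with $m$ and $f$ fixed.

In the first quadrant define
\begin{equation}
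x(r):=\int_0^r\frac{dr'}{\sqrt{r'(r'^2+K)}},
\end{equation}
with the root positive on the positive axis. On the imaginary axis, traversed upwards, $dx=e^{i\pi/4}|dx|$ below $i\sqrt K$ and $dx=e^{-i\pi/4}|dx|$ above it.

We apply Cauchy's theorem in $\Omega$ to $f(r)\,dx/\sqrt{\mu-m}$. This form is regular at $i\sqrt K$, integrable at the turning points, and $O(r^{-2})\,dr$ at infinity. On the real part of the boundary it is real between $r_P$ and $r_A$, and imaginary elsewhere.

The region $\Omega$ lies to the right of $\gamma_\ii$ and to the left of $\gamma_\oo$. Since $m$ is conformal along the arcs, its boundary values there are $\xi-i0$ and $\xi+i0$ respectively. So $(\mu-m)^{-1/2}$ equals $-i(\xi-\mu)^{-1/2}$ on $\gamma_\ii$ and $+i(\xi-\mu)^{-1/2}$ on $\gamma_\oo$. Taking real parts we obtain
\begin{equation}
\frac12T[f]=\im\int_{\gamma_\ii}\frac{f(r)\,dx}{\sqrt{m-\mu}}+\im\int_{\gamma_\oo}\frac{f(r)\,dx}{\sqrt{m-\mu}}+\re J,\label{C1}
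\end{equation}
where $J:=\int_{i\sqrt K}^{i\infty}f(r)\,dx/\sqrt{\mu-m}$.

To eliminate $J$ we apply Cauchy's theorem to $f(-r)\,dx/\sqrt{\mu+m}$, which is real on the whole real segment. Taking imaginary parts gives
\begin{equation}
0=\im\int_{\gamma_\ii}\frac{f(-r)\,dx}{\sqrt{m+\mu}}-\im\int_{\gamma_\oo}\frac{f(-r)\,dx}{\sqrt{m+\mu}}+\im J',\label{C2}
\end{equation}
where $J':=\int_{i\sqrt K}^{i\infty}f(-r)\,dx/\sqrt{\mu+m}$. On this half-line $\overline m=-m$, $\overline{f(-r)}=f(r)$ and $\overline{dx}=i\,dx$. Hence $\overline{J'}=iJ$ and $\im J'=-\re J$. Adding (\ref{C1}) and (\ref{C2}) yields
\begin{align}
T[f]={}&2\im\int_{\gamma_\ii}\Bigl[\frac{f(r)}{\sqrt{m-\mu}}+\frac{f(-r)}{\sqrt{m+\mu}}\Bigr]dx\nonumber\\
&+2\im\int_{\gamma_\oo}\Bigl[\frac{f(r)}{\sqrt{m-\mu}}-\frac{f(-r)}{\sqrt{m+\mu}}\Bigr]dx .\label{Tf}
\end{align}
The arcs in this formula do not depend on the mass.

\subsection{Periapsis advance}

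The function $\im x$ is harmonic in the quadrant and continuous on its closure, including infinity. It vanishes on the real axis and at infinity. Along the imaginary axis it increases from $0$ to
\begin{equation}
h_0:=\im x(i\sqrt K)=\frac{K^{-1/4}}{\sqrt2}\int_0^1\frac{dv}{\sqrt{v(1-v^2)}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi\,K^{1/4}},
\end{equation}
and then decreases to $0$. By the maximum principle, the densities
\begin{equation}
h_\ii(\xi):=\im x\bigl(z_\ii(\xi)\bigr),\qquad h_\oo(\xi):=\im x\bigl(z_\oo(\xi)\bigr)
\end{equation}
lie strictly between $0$ and $h_0$. They tend to zero at their thresholds $\mu_\ii$ and $\mu_\oo$. We put $f=1$ in (\ref{Tf}) and integrate by parts. There are no boundary terms, and
\begin{align}
T_r={}&\int_{\mu_\ii}^\infty h_\ii(\xi)\bigl[(\xi-\mu)^{-3/2}+(\xi+\mu)^{-3/2}\bigr]d\xi\nonumber\\
&+\int_{\mu_\oo}^\infty h_\oo(\xi)\bigl[(\xi-\mu)^{-3/2}-(\xi+\mu)^{-3/2}\bigr]d\xi .\label{Tr}
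\end{align}

Next we evaluate the right-hand side at $\mu=0$. The arc $\gamma_\ii$ and its reflections in the two axes form a closed curve $C$. By (iii), $S$ does not vanish on $C$, and its only zeros inside $C$ are $\pm i\sqrt{Y_1}$. So $\sqrt S$, taken positive at $\varrho_\ii$, is single-valued and odd on $C$. Shrinking $C$ onto the segment between these zeros and using (\ref{Tth}), we find
\begin{equation}
2\int_{\mu_\ii}^\infty\frac{h_\ii(\xi)}{\xi^{3/2}}\,d\xi=4\im\int_{\gamma_\ii}\frac{dr}{\sqrt S}=\frac1i\oint_C\frac{dr}{\sqrt S}=T_\theta .\label{T0}
\end{equation}
For $s_0=0$ the last step is a residue at the origin. Thus the radial period, continued to zero mass, equals the polar period.

Subtracting (\ref{T0}) from (\ref{Tr}) gives our main formula, valid for every bound orbit:
\begin{equation}
\boxed{\begin{aligned}
\psi=\frac{2\pi}{T_\theta}\Biggl\{&\int_{\mu_\ii}^\infty h_\ii(\xi)\Bigl[\frac1{(\xi-2M)^{3/2}}+\frac1{(\xi+2M)^{3/2}}-\frac2{\xi^{3/2}}\Bigr]d\xi\\
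&+\int_{\mu_\oo}^\infty h_\oo(\xi)\Bigl[\frac1{(\xi-2M)^{3/2}}-\frac1{(\xi+2M)^{3/2}}\Bigr]d\xi\Biggr\}.
\end{aligned}}\label{main}
\end{equation}
The period $T_\theta$, the thresholds and the densities depend on $a,\Lambda,E,L,Q$ but not on $M$. Both square brackets are positive, the first by convexity. Hence $\psi>0$. The first integral belongs to the barrier that prevents capture and is even in $M$. The second belongs to the cosmological barrier and is odd in $M$.

\section{Convergent series for the periapsis advance, frame dragging and period}

\subsection{Positivity, convergence and error bound}

We now expand (\ref{main}) in the mass at fixed $a,\Lambda,E,L,Q$, which is the post-Minkowskian expansion. Let $(b)_n$ denote the Pochhammer symbol. The binomial series gives
\begin{equation}
\psi=\frac{2\pi}{T_\theta}\sum_{n=1}^\infty t_n(2M)^n,\qquad t_n=\frac{2\,(3/2)_n}{n!}\int\frac{h(\xi)}{\xi^{n+3/2}}\,d\xi .\label{series}
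\end{equation}
Here $h=h_\ii$ for even $n$ and $h=h_\oo$ for odd $n$, and the integral runs from the corresponding threshold to infinity.

All even coefficients are positive. The odd ones are positive for $\Lambda>0$ and vanish for $\Lambda=0$. In particular, every derivative of $\psi$ with respect to $M$ is positive. The bound $h<h_0$ gives
\begin{equation}
0\le t_n\le4h_0\,\frac{(1/2)_n}{n!}\,\mu_*^{-n-1/2}.\label{tn}
\end{equation}
Since $2M<\mu_*$, \emph{the series converges for every bound orbit}.

Near its threshold each density is asymptotic to a positive multiple of the square root of the distance from that threshold. So (\ref{Tr}) diverges logarithmically as $\mu\uparrow\mu_*$, and the radius of convergence in $2M$ is exactly $\mu_*$.

Let $\psi_N$ be the sum of the first $N$ terms of (\ref{series}). Choose any $\bar\mu$ with $2M<\bar\mu\le\mu_*$ and put $q=2M/\bar\mu$. The factor $(1/2)_n/n!$ decreases with $n$, so (\ref{tn}) yields
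\begin{equation}
\boxed{\;0<\psi-\psi_N\le\frac{2\sqrt\pi\,\Gamma(1/4)^2}{T_\theta\,K^{1/4}\sqrt{\bar\mu}}\;\frac{(1/2)_{N+1}}{(N+1)!}\;\frac{q^{N+1}}{1-q}\;}\label{error}
\end{equation}
No root of $R$ is needed to choose $\bar\mu$. It suffices to take one point in each forbidden interval adjacent to the orbit and to use the smaller of the two values of $m$. For $\Lambda=0$ only the inner point is needed.

\subsection{The coefficients in terms of Gauss's hypergeometric function}

Define $\omega_n:=[r(r^2+K)]^nS^{-n-1/2}dr$. Expanding (\ref{Tf}) with $f=1$ gives
\begin{equation}
t_n=\frac{4\,(1/2)_n}{n!}\im\int_\gamma\omega_n ,\label{tnw}
\end{equation}
with $\gamma=\gamma_\ii$ for even $n$ and $\gamma=\gamma_\oo$ for odd $n$.

We regard $s_0,s_1,s_2$ as independent variables at fixed $K$ and $\lambda$, and write $\partial_k=\partial/\partial s_k$. Then
\[
(\partial_1+K\partial_0)S=r^2+K,\qquad(\partial_2+K\partial_1)S=r^2(r^2+K).
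\]
The operator $\mathcal D:=(\partial_2+K\partial_1)(\partial_1+K\partial_0)$ therefore satisfies
\[
\mathcal D\,\omega_n=(n+\tfrac12)(n+\tfrac32)\,\omega_{n+2}.
\]
The arcs may be held fixed during differentiation, because $S$ does not vanish on them. So $\mathcal Dt_n=(n+1)(n+2)\,t_{n+2}$, and $t_0=T_\theta$ by (\ref{T0}).

To start the odd sequence, put
\[
T_\Lambda:=\im\int_{\gamma_\oo}\frac{2r\,dr}{\sqrt S}.
\]
By (\ref{tnw}), $t_1=-2(\partial_1+K\partial_0)T_\Lambda$. In the variable $u=r^2$ we have $S=\lambda(U-u)(u+Y_1)(u+Y_2)$. Deforming the path onto the positive real axis gives $T_\Lambda=\int_U^\infty du/\sqrt{-S}$. Altogether we obtain
\begin{equation}
\boxed{\;t_{2k}=\frac{\mathcal D^kT_\theta}{(2k)!},\qquad t_{2k+1}=-\frac{2\,\mathcal D^k(\partial_1+K\partial_0)T_\Lambda}{(2k+1)!}\;}\label{coef}
\end{equation}
The two generating integrals are complete elliptic integrals of the first kind, and their standard reduction gives
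\begin{align}
T_\theta&=\frac{2\pi}{\sqrt{\lambda Y_2(Y_1+U)}}\;F\Bigl(\frac12,\frac12;1;\frac{Y_1(Y_2+U)}{Y_2(Y_1+U)}\Bigr),\nonumber\\
T_\Lambda&=\frac{\pi}{\sqrt{\lambda(Y_2+U)}}\;F\Bigl(\frac12,\frac12;1;\frac{Y_2-Y_1}{Y_2+U}\Bigr).
\end{align}
For $\Lambda=0$ the first becomes $2\pi(s_2Y_2)^{-1/2}F(\frac12,\frac12;1;Y_1/Y_2)$. The genus-two problem is thus solved in terms of the roots of the cubic $\Sigma$.

The first terms agree with known results. Near $s_0=0$,
\[
T_\theta=2\pi s_1^{-1/2}\Bigl[1+\frac{3s_0s_2}{4s_1^2}+O(s_0^2)\Bigr].
\]
For equatorial orbits the $n=2$ term of (\ref{series}) is therefore
\[
\frac{\pi M^2K}{s_1^2}\Bigl(6-\frac{15Ks_2}{2s_1}\Bigr).
\]
For $a=\Lambda=0$ this is $\frac{3\pi}2(5E^2-1)M^2/L^2$, as in \cite{KP,GS}. For $\lambda\to0$, rescaling $r^2$ by $s_2/\lambda$ in (\ref{tnw}) gives $t_1\sim\frac{3\pi}2\lambda s_2^{-5/2}$. With the Keplerian values $s_2=M/d$ and $s_1=Md(1-e^2)$, the $n=1$ term becomes the formula of \cite{KHM}.

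\subsection{Frame dragging and orbital period}

By (\ref{geo}), the mean increments of $\phi$ and $t$ in one radial period are
\begin{align}
\frac{\Delta\phi}\Xi&=T\Bigl[\frac{aP}{\Delta_r}\Bigr]-T_r\Bigl\langle\frac{aE\sin^2\theta-L}{\Delta_\theta\sin^2\theta}\Bigr\rangle_\theta,\nonumber\\
\frac{\Delta t}\Xi&=T\Bigl[\frac{(r^2+a^2)P}{\Delta_r}\Bigr]-T_r\Bigl\langle\frac{a(aE\sin^2\theta-L)}{\Delta_\theta}\Bigr\rangle_\theta .
\end{align}
The Mino-time averages over the polar motion are ratios of complete elliptic integrals and do not involve $M$. The dragging of the node is $\Delta\phi-{\rm sgn}(L)(2\pi+\psi)$. For $L=0$ we put ${\rm sgn}(L)=0$ and omit the jumps of $\phi$ on the axis, as in \cite{K07}.

We keep the physical mass in $\Delta_r$. Its zeros are real, and (ii) gives $r_\pm<\varrho_\ii$. For $\Lambda>0$ we also have $|r_n|>r_c>\varrho_\oo$. So neither weight has a pole that obstructs (\ref{Tf}). Since $\mu/m\le\mu/\mu_*<1$ on the arcs, the square roots can be expanded uniformly:
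\begin{align}
T[f]=2\sum_{n=0}^\infty\frac{(1/2)_n}{n!}(2M)^n\im\Bigl\{&\int_{\gamma_\ii}\bigl[f(r)+(-1)^nf(-r)\bigr]\omega_n\nonumber\\
+&\int_{\gamma_\oo}\bigl[f(r)-(-1)^nf(-r)\bigr]\omega_n\Bigr\}.\label{fseries}
\end{align}
This series converges for every bound orbit, with remainder $O\bigl((2M/\mu_*)^{N+1}\bigr)$ after the term $n=N$. In the variable $u=r^2$ the two integrands are rational multiples of $du/\sqrt{uS}$ and $du/\sqrt S$. Every term is therefore an elliptic integral on the curves that define $T_\theta$ and $T_\Lambda$.

One case needs an extra term, because for $\Lambda=0$ the weight for $\Delta t$ grows like $r^2$. In that case the only singularities of $f/\sqrt{-R}$ outside $C$ are the cut $[r_P,r_A]$ and infinity. The loop around the cut then equals the contribution of $C$, which is (\ref{fseries}), plus a residue at infinity. From $f=Er^2+2MEr+O(1)$, the added term is $2\pi ME(3-2E^2)(1-E^2)^{-3/2}$.

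\section{The smallest periapsis advance in the presence of a cosmological constant}

\subsection{A lower bound valid at every field strength}

In a Kerr field the advance tends to zero for distant orbits. We now show that it stays away from zero when $\Lambda>0$. Write
\[
r=\frac p{1+e\cos\chi},\qquad d=\frac{r_P+r_A}2,\qquad p=d(1-e^2),
\]
and let $\langle\cdot\rangle$ denote the average over $\chi$. Then
\[
\langle1/r\rangle=1/p,\qquad\langle r\rangle=d\sqrt{1-e^2},\qquad\langle r^2\rangle=d^2\sqrt{1-e^2}.
\]

Let $\nu,e_2,e_3,e_4$ be the elementary symmetric functions of $r_1,r_2,r_P,r_A$, with $\nu$ their sum. Since $R$ has no $r^5$ term,
\begin{equation}
R=(\lambda r^2+\lambda\nu r-g)(r-r_1)(r-r_2)(r-r_P)(r-r_A),\label{fact}
\end{equation}
where $g=\lambda r_3(r_3+\nu)$ for $\Lambda>0$ and $g=s_2$ for $\Lambda=0$. The radial period becomes
\begin{equation}
T_r=2\pi\langle H^{-1/2}\rangle,\qquad H:=r_Pr_A\Bigl(1-\frac{r_1}r\Bigr)\Bigl(1-\frac{r_2}r\Bigr)(g-\lambda\nu r-\lambda r^2).
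\end{equation}
Jensen's inequality gives $(2\pi/T_r)^2\le\langle H\rangle$.

The coefficient of $r^3$ in (\ref{fact}) shows that $2M=g\nu+\lambda(\nu e_2-e_3)\ge g\nu$. Since $\nu>2d$, we have $g<M/d$. Using also $r_1\ge0$ and $r_2\ge r_+$, we obtain
\[
0<H\le g\,r_Pr_A\Bigl(1-\frac{r_+}r\Bigr)\Bigl(1-\frac{\lambda d\,(2dr+r^2)}M\Bigr).
\]
The first bracket increases with $r$ and the second does not. By Chebyshev's integral inequality, the average of their product is at most the product of their averages. Appendix \ref{polar} shows that $(2\pi/T_\theta)^2\ge g\,r_Pr_A$. Hence every bound orbit satisfies
\begin{equation}
\Bigl(\frac{T_\theta}{T_r}\Bigr)^2\le\Bigl(1-\frac{r_+}p\Bigr)\Bigl(1-\frac{\Lambda d^3\sqrt{1-e^2}}M\Bigr),\label{ratio}
\end{equation}
with both factors positive.

We now use $(1-y)^{-1/2}\ge1+y/2$, together with $r_+\ge M$ (Appendix \ref{roots}) and $d^3\sqrt{1-e^2}\ge p^3$. The minimum of $M/p+\Lambda p^3/M$ over $p$ is $\frac43(3\Lambda M^2)^{1/4}$. We conclude that
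\begin{equation}
\boxed{\;\psi>\frac{\pi r_+}p+\frac{\pi\Lambda d^3\sqrt{1-e^2}}M\ \ge\ \frac{4\pi}3\,(3\Lambda M^2)^{1/4}\;}\label{floor}
\end{equation}
for all spins, inclinations and eccentricities. One consequence concerns resonances. A bound orbit with $T_r/T_\theta=(n+1)/n$ can exist only if $n<\frac32(3\Lambda M^2)^{-1/4}$, so only finitely many resonances of this form survive when $\Lambda>0$.

\subsection{The sharp value and the galactic centre black hole}

The exponent $1/4$ in (\ref{floor}) is optimal, and the best constant can be found for small $\Lambda M^2$. Let $\psi_{\min}$ be the infimum of $\psi$ over all bound orbits of a given black hole. In Appendix \ref{sharpapp} we prove that, as $\epsilon:=(\Lambda M^2/2)^{1/4}\to0$,
\begin{equation}
\boxed{\;\psi_{\min}=8\pi\epsilon-12\pi\frac aM\,\epsilon^{3/2}+O(\epsilon^2)\;}\label{sharp}
\end{equation}
uniformly in the spin. The co-rotating circular equatorial orbit of radius $M/\epsilon$ attains this value to the stated order.

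For the mass $4.06\times10^6M_\odot$ adopted for Sgr A$^*$ in \cite{K07}, and $\Lambda=1.1\times10^{-52}\,{\rm m}^{-2}$, we have $\epsilon\approx6.7\times10^{-9}$. Then $\psi_{\min}\approx0.035$ arcseconds per revolution, at a radius of about 29 pc. Stars dominate the enclosed mass at that distance, so this figure describes the vacuum geometry and is not a prediction for observed orbits.

\section{Conclusions}

We have expressed the periapsis advance of every bound Kerr and Kerr-de Sitter orbit as a dispersion integral with positive densities. Its expansion in the mass has non-negative coefficients and converges up to the separatrix. The coefficients follow from two Gauss hypergeometric functions, and each truncation encloses the exact value between explicit bounds. The frame dragging and the orbital period have series that converge on the same set of orbits.

We have also shown that a positive cosmological constant imposes a minimum advance of order $(\Lambda M^2)^{1/4}$. We determined its leading coefficient and its first dependence on the spin.

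Three questions remain open here. We make no claim about the signs of the terms in (\ref{fseries}) for the frame dragging or the period. We have not proved that a circular equatorial orbit minimizes the advance exactly at finite $\Lambda M^2$. Finally, our argument uses $\Lambda\ge0$ and does not cover the anti-de Sitter case.

\appendix

\section{Roots of the radial and polar polynomials}\label{roots}

Root configurations in this spacetime are surveyed in \cite{HLKK}. We prove here the facts (i)--(iii) used in Section 2. Zeros are counted with multiplicity.

Since $R(r_+)=P(r_+)^2\ge0$ and $R<0$ just below $r_P$, there is a zero in $[r_+,r_P)$. Thus $R$ has at least three positive zeros. It has at least four if $R\to+\infty$ as $r\to\infty$, because $R<0$ just above $r_A$. Its coefficients, in descending order and omitting the absent $r^5$ term, are
\[
\lambda,\quad-s_2,\quad\mu,\quad-s_1,\quad\mu K,\quad-s_0 .
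\]
The condition $\Theta\ge0$ gives $K\ge a^2\cos^2\theta\ge0$.

If $s_2\le0$, then $R\to+\infty$ while the list has at most three sign changes. This contradicts Descartes' rule, so $s_2>0$. The list needs four sign changes for $\lambda>0$ and three for $\lambda=0$, and this forces $s_1>0$. If $K=0$, then $\Theta\ge0$ implies $a\cos\theta=0$ and $L=aE\sin^2\theta$. In that case $s_0=0$ and there are too few sign changes. Hence $K>0$.

Next, $\Sigma(K)=-P(i\sqrt K)^2\le0$, as $P(i\sqrt K)$ is real. If this vanished, $r^2+K$ would divide $R$. For $\lambda=0$ only two other zeros would remain. For $\lambda>0$ the other four would sum to zero and could not all be positive. Both are impossible, so $\Sigma(K)<0$.

The function $\Sigma$ is strictly convex on $Y\ge0$. At a point of the orbit, $Y=a^2\cos^2\theta$ satisfies $0\le Y\le K$ and $\Sigma(Y)\ge0>\Sigma(K)$. By convexity $s_0=\Sigma(0)\ge0$. So $\Sigma$ has exactly two non-negative zeros $Y_1<K<Y_2$, and $Y\le Y_1$. Also $\Sigma(a^2)=-a^2L^2\le0$, so $Y_1\le a^2$. For $\lambda>0$ the three zeros sum to $-s_2/\lambda$, so the third is negative. This proves (i) and (iii).

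If $s_0>0$, then $R<0$ near both ends of $(0,r_P)$, so this interval contains at least two zeros. If $s_0=0$, the origin is a simple zero in addition to the zero in $[r_+,r_P)$. For $\lambda>0$, the inequality $R(r_c)\ge0$ supplies $r_3$, and the vanishing sum of the zeros supplies a negative one. This exhausts the degree of $R$. Finally, $R(r_+)\ge0$ places $r_+$ in $[r_1,r_2]$, which proves (ii).

We also need two bounds on the black hole. Put $b=1-\lambda a^2$. At $r_+$ we have $\Delta_r=0$ and $\Delta_r'\ge0$, and the latter gives $r_+\ge M$. The combinations $r\Delta_r'-\Delta_r$ and $r\Delta_r'-4\Delta_r$ give
\[
br_+^2\ge3\lambda r_+^4+a^2,\qquad3Mr_+\ge br_+^2+2a^2 .
\]
The first implies $b>0$ and $b^2\ge12\lambda a^2$, so $b>0.92$. The second then gives $a\le3M/\sqrt{8b}<1.2M$.

\section{Upper bound for the polar period}\label{polar}

Convexity gives $\Sigma(Y)\ge-\Sigma'(Y_1)(Y_1-Y)$ on $[0,Y_1]$. By (\ref{Tth}),
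\begin{equation}
(2\pi/T_\theta)^2\ge-\Sigma'(Y_1).\label{Tb}
\end{equation}
We show that the right-hand side is at least $g\,r_Pr_A$. Since $\Sigma(y^2)=-\re R(iy)$ for real $y$, Eq.~(\ref{fact}) gives
\[
\Sigma(Y)=(g+\lambda Y)(Y^2-e_2Y+e_4)+\lambda\nu Y(\nu Y-e_3).
\]

Put $\alpha=r_P+r_A$, $\beta=r_1+r_2$, $\Pi=r_Pr_A$ and $Y_0=r_1r_2$. Then $\beta\le\alpha$, $Y_0\le\Pi$ and
\[
\nu=\alpha+\beta,\quad e_2=\Pi+Y_0+\alpha\beta,\quad e_3=\Pi\beta+Y_0\alpha\ge\nu Y_0,\quad e_4=\Pi Y_0 .
\]
Since $Y_0^2-e_2Y_0+e_4=-\alpha\beta Y_0$, we have $\Sigma(Y_0)\le0$ and hence $Y_1\le Y_0$. By convexity,
\begin{align*}
-\Sigma'(Y_1)\ge-\Sigma'(Y_0)&=(g+\lambda Y_0)(\Pi-Y_0+\alpha\beta)+\lambda\alpha\beta Y_0+\lambda\nu(e_3-2\nu Y_0)\\
&\ge g\Pi+g(\alpha\beta-Y_0)-\lambda Y_0(\alpha^2+\beta^2).
\end{align*}
Now $\alpha\beta\ge\beta^2\ge4Y_0$. Also $g\ge\frac34\lambda\alpha^2$, which is trivial for $\lambda=0$ and otherwise follows from $r_3>\alpha/2$ and $\nu>\alpha$. The last two terms therefore sum to at least $(\frac94-2)\lambda\alpha^2Y_0\ge0$, as required.

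\section{Calculation of the minimum advance}\label{sharpapp}

We set $M=1$, so that $\Lambda=2\epsilon^4$. All constants implied by $O(\cdot)$ are absolute, since $a<1.2$. Put
\[
w:=\Lambda d^3\sqrt{1-e^2}=\Lambda p^3(1-e^2)^{-5/2}.
\]
In the variable $v=1/r$,
\[
v^4R(1/v)=\frac\lambda{v^2}-s_2+2v-s_1v^2+2Kv^3-s_0v^4=\Bigl(v-\frac1{r_A}\Bigr)\Bigl(\frac1{r_P}-v\Bigr)H .
\]
The first divided difference of this function at the two turning points vanishes. Its second divided difference at the turning points and $v$ equals $-H$. These two statements, the second averaged over $\chi$, give the exact relations
\begin{align}
s_1&=p+\frac{(3+e^2)K}p-\frac{2(1+e^2)s_0}{p^2}-\frac{\lambda p^4}{(1-e^2)^2},\label{s1}\\
\langle H\rangle&=s_1-\frac{6K}p+\Bigl(6+\frac32e^2\Bigr)\frac{s_0}{p^2}-pw .\label{Hav}
\end{align}

\emph{Lower bound.} We may assume $\psi\le9\pi\epsilon$, since otherwise there is nothing to prove. Then (\ref{floor}) gives $1/p+w\le9\epsilon$.

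Since $0\le s_0=a^2K-(aj)^2$, Eq.~(\ref{s1}) gives $s_1=p\,(1+O(\epsilon))+O(\epsilon K)$. Since $s_2>0$, we have $|E|<1$. So (\ref{si}) gives
\[
s_1=K(1+O(\epsilon^4))+O(1+\sqrt K),\qquad s_1\le(\sqrt K+a)^2 .
\]
Comparing the two estimates of $s_1$, we find $K=O(p)$. It follows that
\[
s_1=p\,(1+O(\epsilon)),\qquad\frac K{s_1}\ge1-\frac{2a}{\sqrt{s_1}}=1-\frac{2a}{\sqrt p}+O(\epsilon^{3/2}).
\]

The equation $R(r_P)=0$, with $p/2\le r_P\le p$, gives $s_2\le\lambda p^2+4/p+16K/p^3=O(\epsilon)$. By (\ref{Tb}) and $Y_1\le a^2$,
\[
(2\pi/T_\theta)^2\ge s_1-2s_2a^2-3\lambda a^4=s_1\bigl(1-O(\epsilon^2)\bigr).
\]
We combine this with $(2\pi/T_r)^2\le\langle H\rangle$, Eq.~(\ref{Hav}) and $w\ge2\epsilon^4p^3$. In terms of $\eta:=\epsilon p\ge1/9$ we obtain
\[
\frac\psi\pi\ge1-\Bigl(\frac{T_\theta}{T_r}\Bigr)^2\ge\epsilon\Bigl[\frac6\eta+2\eta^3-\frac{12a\sqrt\epsilon}{\eta^{3/2}}\Bigr]-O(\epsilon^2).
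\]
Now
\[
\frac6\eta+2\eta^3-8=2(\eta-1)^2\Bigl(\eta+2+\frac3\eta\Bigr)\ge10(\eta-1)^2,
\]
and $\eta^{-3/2}\le1+O(|\eta-1|)$ for $\eta\ge1/9$. Completing the square shows that the square bracket is at least $8-12a\sqrt\epsilon-O(\epsilon)$. This is the lower bound in (\ref{sharp}).

\emph{Upper bound.} Put
\[
\sigma=(p^{-3}-\lambda)^{1/2},\qquad D=1-3/p-\lambda a^2+2a\sigma .
\]
The co-rotating circular equatorial orbit of radius $p$ has the constants \cite{SS}
\[
Q=0,\qquad j=\frac{p^2\sigma-a}{\sqrt D},\qquad Ep^2=aj+\frac{\Delta_r(p)}{\sqrt D},
\]
and substitution confirms that $R(p)=R'(p)=0$.

For small $\epsilon$ the radius $p=1/\epsilon$ lies between the horizons. There
\[
K=j^2=p\,\bigl(1-2a\sqrt\epsilon+O(\epsilon)\bigr),\qquad w=2\epsilon,
\]
and (\ref{s1}) gives $s_1=p\,(1+O(\epsilon))$. For this orbit $H$ is constant and $T_\theta=2\pi/\sqrt{s_1}$. Hence (\ref{Hav}) gives
\[
\Bigl(\frac{T_\theta}{T_r}\Bigr)^2=\frac H{s_1}=1-8\epsilon+12a\epsilon^{3/2}+O(\epsilon^2).
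\]
The orbit is stable because $H>0$, and its advance equals the right-hand side of (\ref{sharp}). This completes the proof.

\begin{thebibliography}{99}

\bibitem{K07} G. V. Kraniotis, \emph{Periapsis and gravitomagnetic precessions of stellar orbits in Kerr and Kerr-de Sitter black hole spacetimes}, Class. Quantum Grav. \textbf{24} (2007) 1775, gr-qc/0602056.

\bibitem{Schmidt} W. Schmidt, \emph{Celestial mechanics in Kerr spacetime}, Class. Quantum Grav. \textbf{19} (2002) 2743, gr-qc/0202090.

\bibitem{FH} R. Fujita and W. Hikida, \emph{Analytical solutions of bound timelike geodesic orbits in Kerr spacetime}, Class. Quantum Grav. \textbf{26} (2009) 135002, arXiv:0906.1420.

\bibitem{HLKK} E. Hackmann, C. L\"ammerzahl, V. Kagramanova and J. Kunz, \emph{Analytical solution of the geodesic equation in Kerr-(anti) de Sitter space-times}, Phys. Rev. D \textbf{81} (2010) 044020, arXiv:1009.6117.

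\bibitem{K21} G. V. Kraniotis, \emph{Gravitational redshift/blueshift of light emitted by geodesic test particles, frame-dragging and pericentre-shift effects, in the Kerr-Newman-de Sitter and Kerr-Newman black hole geometries}, Eur. Phys. J. C \textbf{81} (2021) 147, arXiv:1912.10320.

\bibitem{DS} T. Damour and G. Sch\"afer, \emph{Higher order relativistic periastron advances and binary pulsars}, Nuovo Cim. B \textbf{101} (1988) 127.

\bibitem{KP} G. K\"alin and R. A. Porto, \emph{From boundary data to bound states II: scattering angle to dynamical invariants (with twist)}, JHEP \textbf{02} (2020) 120, arXiv:1911.09130.

\bibitem{GS} R. Gonzo and C. Shi, \emph{Boundary to bound dictionary for generic Kerr orbits}, Phys. Rev. D \textbf{108} (2023) 084065, arXiv:2304.06066.

\bibitem{BD} D. Bini and G. Di Russo, \emph{The radial action for massive particles in spherically symmetric geometries: exact resummation at any PM order}, arXiv:2607.14802.

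\bibitem{Walters} S. J. Walters, \emph{A simple exact series representation for relativistic perihelion advance}, Mon. Not. R. Astron. Soc. \textbf{480} (2018) 3747.

\bibitem{Kat} A. Katsumata, T. Harada, K. Ogasawara and H. Iizuka, \emph{New series expansion method for the periapsis shift}, arXiv:2408.12977.

\bibitem{KHM} A. W. Kerr, J. C. Hauck and B. Mashhoon, \emph{Standard clocks, orbital precession and the cosmological constant}, Class. Quantum Grav. \textbf{20} (2003) 2727.

\bibitem{Carter} B. Carter, \emph{Hamilton-Jacobi and Schr\"odinger separable solutions of Einstein's equations}, Commun. Math. Phys. \textbf{10} (1968) 280.

\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry}, Ann. of Math. \textbf{155} (2002) 105.

\bibitem{Raman} P. Raman, \emph{Lecture notes on positivity properties of scattering amplitudes}, arXiv:2603.28454.

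\bibitem{Mino} Y. Mino, \emph{Perturbative approach to an orbital evolution around a supermassive black hole}, Phys. Rev. D \textbf{67} (2003) 084027, gr-qc/0302075.

\bibitem{SS} Z. Stuchl\'{\i}k and P. Slan\'y, \emph{Equatorial circular orbits in the Kerr-de Sitter spacetimes}, Phys. Rev. D \textbf{69} (2004) 064001, gr-qc/0307049.

\end{thebibliography}

\end{document}
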